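\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sh}{^{\sharp}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Global solitons and elliptic waves of the\\ intermediate mixed Manakov system}
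\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intermediate mixed Manakov (IMM) system of Berntson and Fagerlund has solutions whose $N$ poles follow a complexified hyperbolic or elliptic Calogero-Moser system. They were obtained under three hypotheses: the initial data satisfy nonlinear constraints (solved for $N\leq 3$), the poles stay in a strip, and the poles never collide. For every $N$, we solve the constraints and remove the other two hypotheses. On the real line, we show that all pole solutions are given by an explicit determinant formula, exist for all time, and split into $N$ solitons with explicit phase shifts. The formula extends to two arbitrary plane-wave backgrounds. In the periodic case, we enlarge the class of solutions and prove that the poles keep a uniform distance from the boundary of the strip and that the solutions pass analytically through collisions. We also give a Lax pair and an explicit solution, outside these classes, that blows up in finite time.
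\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 33E05, 35C08, 35Q51, 35Q55, 37K10}

\noindent{\small{\sc Keywords}: nonlocal nonlinear Schr\"odinger equations, solitons, Calogero-Moser systems, global existence}

\section{Introduction}

Nonlocal relatives of the nonlinear Schr\"odinger (NLS) equation often have meromorphic solutions whose poles move like Calogero-Moser (CM) particles in the complex plane. Such a solution is valid only while its poles avoid the lines on which the fields are defined, and the CM equations alone do not guarantee this. We settle this question for the \emph{intermediate mixed Manakov} (IMM) system of Berntson and Fagerlund \cite{BF},
\begin{equation}\label{eq:IMM}
\begin{split}
\ii u_t&=u_{xx}+u(\ii+T)(|u|^2)_x-u\tilde T(|v|^2)_x,\\
\ii v_t&=v_{xx}+v(\ii-T)(|v|^2)_x+v\tilde T(|u|^2)_x.
\end{split}
\end{equation}
Here, for a fixed $\delta>0$,
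\begin{equation}\label{eq:TT}
(Tg)(x)=\frac1\pi\,\mathrm{p.v.}\!\int\zeta_1(x'-x)g(x')\dd x',\qquad
(\tilde Tg)(x)=\frac1\pi\int\zeta_1(x'-x+\ii\delta)g(x')\dd x'.
\end{equation}
In the real-line case the integrals are over $\R$, and we set $\zeta_1(z)=\alpha(z)=\frac{\pi}{2\delta}\coth\frac{\pi z}{2\delta}$ and $\gamma_0=0$. In the $2\ell$-periodic case the integrals are over $[-\ell,\ell]$, the functions $\zeta_1$ and $\alpha$ are the modified Weierstrass functions of Appendix~\ref{app:functions}, and $\gamma_0=\pi/(2\ell\delta)$.

The main results of \cite{BF}, Theorems~2.1 and~3.1 there, concern the ansatz
\begin{equation}\label{eq:ansatz}
u=f(x,t),\quad v=-f(x+\ii\delta,t),\qquad f(z,t)=\ee^{2\ii N\gamma_0t}\Big(\lambda+\ii\sum_{j=1}^Nc_j\alpha(z-z_j)\Big),
\end{equation}
where our $z_j$ is $a_j+\ii\delta/2$ in the notation of \cite{BF}. The poles solve the CM system
\begin{equation}\label{eq:CM}
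\ddot z_j=4\sum_{k\neq j}\alpha''(z_j-z_k)
\end{equation}
with initial velocities determined by $f(\cdot,0)$, while $\lambda$ and the $c_j$ solve auxiliary differential equations. The theorems state that \eqref{eq:ansatz} solves \eqref{eq:IMM} on a time interval under the following hypotheses.
\begin{itemize}
\item[(H1)] At $t=0$, $c_jf(z_j^*)^*=-1$ for all $j$, and in the periodic case also $\sum_jc_j=0$.
\item[(H2)] The poles remain in the strip $\bS\coloneqq\{-\delta<\im z<0\}$.
\item[(H3)] The poles remain distinct (modulo $2\ell$ in the periodic case).
\end{itemize}
Solutions of (H1) are found in \cite{BF} for $N\leq3$, and the case of general $N$ is posed as an open problem. Conditions (H2) and (H3) are assumed.

We know of no later work on these questions for the IMM system. The closest results concern other equations and fall into two groups.
\begin{enumerate}
\item Determinant formulas for solitons are known for the scalar intermediate NLS equation \cite{Pel,Mat01,Tut} and for the local Manakov systems on plane-wave backgrounds \cite{OWY}. Matsuno related the infinite-depth, or Hilbert, NLS (HNLS) equation to the rational and trigonometric CM systems \cite{Mat02} and constructed nonsingular multiphase solutions in the focusing case \cite{Mat23}. Lemma~\ref{lem:reduction} below is a two-component form of the bilinear substitution used for these scalar equations. Our determinants come from the classical binary Darboux transformation \cite{MS}.

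\item G\'erard and Lenzmann \cite{GL} classified the rational multi-solitons of the focusing HNLS equation and proved that they are global, by restricting a Lax operator to a finite-dimensional space of rational functions. Sun \cite{Sun} has recently done the same on a nonzero background. We adapt their method in our real-line classification. On the circle, Chen and Lenzmann \cite{CL} showed that some rational finite-gap data for the focusing equation blow up because a pole reaches the boundary. The second equation in \eqref{eq:IMM} is focusing, so (H2) cannot be taken for granted. These works use the Hardy space of a half-plane or a disc and do not cover elliptic pole dynamics.
\end{enumerate}

\subsection{Summary of results}

Our first result, Theorem~\ref{thm:solitons}, gives explicit global $N$-soliton solutions of \eqref{eq:IMM} and their long-time asymptotics. The backgrounds of $u$ and $v$ are arbitrary nonzero plane waves, whereas in \eqref{eq:ansatz} they share one amplitude and one wavenumber. Theorem~\ref{thm:complete} shows that, for equal backgrounds, the formula parametrizes all solutions of (H1). As a consequence, (H2) always holds. Hypothesis (H3) can fail for every $N\geq2$, but the solution stays smooth.

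Our second result concerns the periodic case. Theorem~\ref{thm:factor} solves the constraints for all $N$, in a class of functions larger than \eqref{eq:ansatz}. Theorem~\ref{thm:global} states that the resulting solutions are global, with poles confined to a compact subset of $\bS/2\ell\Z$. The proof uses no explicit formula. It combines a conserved energy with a positive lower bound on $|v|$ that follows from the constraints.

\subsection{Basic properties of the IMM system}\label{subsec:basic}

\paragraph{Reduction to linear equations.} We use the nonlocal operators through the following lemma.

\begin{lemma}\label{lem:reduction}
For each $t$, let $F$ be holomorphic near the strip $0\leq\im z\leq\delta$. Assume that $F=O(|z|^{-2})$ in this strip in the real-line case, and that $F$ is $2\ell$-periodic with mean zero in the periodic case. If
\begin{equation}\label{eq:densities}
(|u|^2)_x=2\im F(x),\qquad(|v|^2)_x=2\im F(x+\ii\delta),
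\end{equation}
then \eqref{eq:IMM} is equivalent to
\begin{equation}\label{eq:linear}
\ii u_t=u_{xx}+2F(x)u,\qquad\ii v_t=v_{xx}+2F(x+\ii\delta)v.
\end{equation}
\end{lemma}

\begin{proof}
Put $F_0(x)=F(x)$ and $F_\delta(x)=F(x+\ii\delta)$. Integrate $\zeta_1(z-x)F(z)$ and $\zeta_1(z-x-\ii\delta)F(z)$ around the strip. Each has one simple pole on the boundary, so
\[
TF_0-\tilde TF_\delta=\ii F_0,\qquad\tilde TF_0-TF_\delta=\ii F_\delta.
\]
In the periodic case we used that $\zeta_1(x-\ii\delta)-\zeta_1(x+\ii\delta)$ is constant and that $F$ has mean zero. For the same reason, $T$ and $\tilde T$ commute with complex conjugation on the functions involved. Taking imaginary parts and using \eqref{eq:densities}, we get
\[
T(|u|^2)_x-\tilde T(|v|^2)_x=2\re F_0,\qquad\tilde T(|u|^2)_x-T(|v|^2)_x=2\re F_\delta.
\]
Inserting these identities and \eqref{eq:densities} into \eqref{eq:IMM} gives \eqref{eq:linear}.
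\end{proof}

\paragraph{Admissible functions.} We restate (H1) in a form that allows multiple poles. Write $f\sh(z)\coloneqq f(z^*)^*$, and let $\vartheta$ be the entire function with $\vartheta'/\vartheta=\alpha$ given in Appendix~\ref{app:functions}. Let $D=\{z_1,\ldots,z_N\}\subset\bS$, with repetitions allowed and, in the periodic case, taken modulo $2\ell$. For $B\in\R$, define
\begin{equation}\label{eq:AR}
\tau(z)\coloneqq\prod_{j=1}^N\vartheta(z-z_j),\qquad A(z)\coloneqq\sum_{j=1}^N\alpha(z-z_j),\qquad R\coloneqq B-\ii(A-A\sh).
\end{equation}
For $\mu>0$, let $V_\mu(D)$ be the space of meromorphic $f$ such that $f\tau$ is entire and $f(z+2\ii\delta)=\mu^2f(z)$. In the periodic case we also require $f(z+2\ell)=f(z)$. In the real-line case we require that $\mu=1$ and that $f$ is bounded as $\re z\to\pm\infty$. We call $f\in V_\mu(D)$ \emph{admissible}, with poles $D$ and background $B$, if
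\begin{equation}\label{eq:constraint}
ff\sh=R.
\end{equation}
An admissible function determines $D$ through the residues of $R$. The associated fields are
\begin{equation}\label{eq:fields}
u(x)=f(x),\qquad v(x)=-\mu^{-1}f(x+\ii\delta).
\end{equation}

For $\mu=1$ and distinct poles, the admissible functions are exactly the initial data \eqref{eq:ansatz} that satisfy (H1). Indeed, (H1) says that $ff\sh+\ii(A-A\sh)$ has no poles, and this function is then a real constant by Liouville's theorem. The sign property \eqref{eq:sign} of $\alpha$ gives, for real $x$,
\begin{equation}\label{eq:order}
R(x)=B+2\im A(x)<B<B+2\im A(x+\ii\delta)=R(x+\ii\delta).
\end{equation}
For admissible $f$, the left-hand side equals $|u|^2$ and the right-hand side equals $|v|^2$. In particular,
\begin{equation}\label{eq:B0}
B\geq B_0(D)\coloneqq\max_{x\in\R}\big(-2\im A(x)\big)>0.
\end{equation}

\paragraph{Uniqueness.} The solutions in \cite{BF} and in our theorems are smooth, and real-analytic in $t$. Moreover, $(|u|^2)_x$, $(|v|^2)_x$ and all their derivatives are periodic or decay exponentially, locally uniformly in $t$. Two such solutions with the same initial data coincide, because repeated differentiation of \eqref{eq:IMM} determines all their $t$-derivatives at $t=0$.

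\paragraph{Blow-up.} Smooth solutions of \eqref{eq:IMM} need not be global. For $y>0$, let
\[
q(x,y)=\frac{\sqrt{2y}\,\ee^{\ii x^2/4y}}{x-\ii y}.
\]
This is the pseudo-conformal transform of the HNLS soliton (cf.\ \cite{GL}). It satisfies $-\ii q_y=q_{xx}-2(x-\ii y)^{-2}q$ and $|q|^2=2\im(x-\ii y)^{-1}$. By Lemma~\ref{lem:reduction} with $F=-(z-\ii\delta+\ii t)^{-2}$, the square-integrable pair
\begin{equation}\label{eq:blowup}
u=q(x,\delta-t),\qquad v=q(x,-t)
\end{equation}
solves the real-line system for $t<0$. The pole of $F$ reaches the line $\im z=\delta$ at $t=0$, and $|v(0,t)|^2=2/|t|$.

\paragraph{Lax pair.} The map $(u,v)\mapsto\sqrt s\,(u,v)(sx,s^2t)$ replaces $\delta$ by $\delta/s$, so we may take $\delta=\pi$. In the real-line case, combine the two fields into one function of $w\in\R\setminus\{0\}$ by setting $U(\ee^x)=u(x)$ and $U(-\ee^x)=-v(x)$. On $L^2(\R,\mathrm{d}w)$, let $\cD=w\partial_w+\frac12$, and let $\Pi$ be the orthogonal projection onto the Hardy space of the upper half-plane. Define
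\begin{equation}\label{eq:Lax}
L=-\ii\cD+U\Pi U^*,\qquad P=-\ii\cD^2+2U\Pi\cD U^*.
\end{equation}

\begin{proposition}\label{prop:Lax}
Let $(u,v)$ be a smooth solution of the real-line IMM system with $\delta=\pi$, bounded together with its derivatives. Assume that the first two $x$-derivatives of $|u|^2$ and $|v|^2$ are $O(\ee^{-|x|})$. Then $L$ is self-adjoint, $P$ is skew-symmetric, and $L_t=[P,L]$ on $\bigcap_m\operatorname{dom}\cD^m$.
\end{proposition}

A Lax pair was asked for in \cite[Section~4]{BF}. The pair \eqref{eq:Lax} has the form known for the scalar equations \cite{GL,KLV,CFL}, with the generator of translations replaced by that of dilations.

\subsection{Plan of the paper}

Section~\ref{sec:solitons} treats the real line, Section~\ref{sec:periodic} treats the periodic case, and Section~\ref{sec:discussion} lists what remains open. Appendix~\ref{app:functions} records the special functions. The four theorems are proved in Appendix~\ref{app:proofs}, and Proposition~\ref{prop:Lax} is proved in Appendix~\ref{app:Lax}.

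\subsection{Notation}

We write $*$ for the complex conjugate and $\dagger$ for the Hermitian adjoint. Dots are $t$-derivatives, and primes are derivatives in the spatial variable. Sums and products without limits run from $1$ to $N$.

\section{Solitons}\label{sec:solitons}

Fix $B_1,B_2>0$, $k_1,k_2\in\R$ and $n\in\{0,1\}$. The backgrounds are the plane waves
\[
\psi_\nu=\sqrt{B_\nu}\,\ee^{-\ii k_\nu x+\ii k_\nu^2t}\qquad(\nu=1,2).
\]
For $\im\omega>0$, define
\begin{equation}\label{eq:theta}
\theta_\nu(\omega)=\arg\frac{\omega-k_\nu}{\omega-k_\nu+B_\nu}\in(0,\pi),\qquad\beta_\nu(\omega)=\frac{\omega-k_\nu}{\omega^*-k_\nu},
\end{equation}
and set $d_1=\ee^{-\ii\theta_1}$ and $d_2=(-1)^n\ee^{-\ii\theta_2}$. The $j$th soliton is labelled by a position $x_j\in\R$ and by a root $\omega_j=(\eta_j+\ii\kappa_j)/2$, with $\eta_j\in\R$ and $\kappa_j>0$, of the dispersion relation
\begin{equation}\label{eq:dispersion}
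2\delta\im\omega=n\pi+\theta_1(\omega)-\theta_2(\omega).
\end{equation}
For any function $d(\omega)$, let
\begin{equation}\label{eq:Delta}
\Delta[d]\coloneqq\det\big(I+\diag(d(\omega_j)E_j)\,C\big),\qquad E_j=\ee^{\kappa_j(x-x_j-\eta_jt)},\qquad C_{jk}=\frac{\ii\sqrt{\kappa_j\kappa_k}}{\omega_j-\omega_k^*}.
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:solitons}
Let $N\geq1$, let $\omega_1,\ldots,\omega_N$ be distinct roots of \eqref{eq:dispersion}, and let $x_1,\ldots,x_N\in\R$. Then
\begin{equation}\label{eq:Nsoliton}
(u,v)=(q_1,-q_2),\qquad q_\nu\coloneqq\psi_\nu\frac{\Delta[\beta_\nu d_\nu]}{\Delta[d_\nu]},
\end{equation}
is a real-analytic solution of the real-line IMM system on $\R^2$, bounded together with all its derivatives. If the velocities $\eta_j$ are distinct, there is $c>0$ such that, uniformly in $x$ as $t\to\pm\infty$,
\begin{equation}\label{eq:asymptotics}
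q_\nu=\psi_\nu\prod_j\frac{1+\beta_\nu(\omega_j)d_\nu(\omega_j)\ee^{\kappa_j(x-x_j^\pm-\eta_jt)}}{1+d_\nu(\omega_j)\ee^{\kappa_j(x-x_j^\pm-\eta_jt)}}+O(\ee^{-c|t|}),
\end{equation}
where
\begin{equation}\label{eq:shifts}
x_j^\pm=x_j+\frac2{\kappa_j}\sum_{l:\ \pm\eta_l<\pm\eta_j}\log\left|\frac{\omega_j-\omega_l^*}{\omega_j-\omega_l}\right|.
\end{equation}
\end{theorem}

Now take $B_1=B_2=B$, $k_1=k_2=0$ and $n=1$, and write $\theta,\beta,d$ for $\theta_1,\beta_1,d_1$. Then \eqref{eq:dispersion} says that $\kappa_j=\pi/\delta$ and leaves $\eta_j$ free. For $\chi\in\R/2\pi\Z$, define
\begin{equation}\label{eq:f}
f(z,t)=\ee^{\ii\chi}\sqrt B\,\frac{\Delta[\beta d]}{\Delta[d]}\bigg|_{x=z}.
\end{equation}
The fields \eqref{eq:fields} of this function are \eqref{eq:Nsoliton} multiplied by $\ee^{\ii\chi}$.

\begin{theorem}\label{thm:complete}
In the real-line case, the following hold for every $N\geq1$.
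\begin{itemize}
\item[(a)] An admissible function with poles $D$ and background $B$ exists if and only if $B\geq B_0(D)$.
\item[(b)] For every $t\in\R$, the function \eqref{eq:f} is admissible with background $B$, and its poles satisfy
\begin{equation}\label{eq:confinement}
\min_j\theta(\omega_j)\leq\pi+\frac\pi\delta\im z_k(t)\leq\max_j\theta(\omega_j)\qquad(k=1,\ldots,N).
\end{equation}
\item[(c)] Every admissible function with $N$ poles equals \eqref{eq:f} at $t=0$ for exactly one choice of $B>0$, $\chi$, $\eta_1<\cdots<\eta_N$ and $x_1,\ldots,x_N$.
\end{itemize}
Consequently, every solution given by \cite[Theorem~2.1]{BF} is, up to a constant phase, the restriction of a global solution \eqref{eq:Nsoliton}, which obeys \eqref{eq:asymptotics} and \eqref{eq:confinement}.
\end{theorem}

\subsubsection{Remarks on Theorems~\ref{thm:solitons} and~\ref{thm:complete}}

\begin{enumerate}
\item Solutions exist for every $N$ on every pair of backgrounds. Fix $\eta$, put $\omega=(\eta+\ii\kappa)/2$, and consider $\delta\kappa-n\pi-\theta_1+\theta_2$. It is positive at $\kappa=2\pi/\delta$. As $\kappa\downarrow0$, the angle $\theta_\nu$ tends to $\pi$ if $\eta/2$ is interior to $I_\nu\coloneqq[k_\nu-B_\nu,k_\nu]$, and to $0$ if $\eta/2\notin I_\nu$. Hence \eqref{eq:dispersion} with $n=1$ has a root whenever $\eta/2\notin I_2$. With $n=0$ it has a root if, in addition, $\eta/2$ is interior to $I_1$.

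\item By \eqref{eq:modulus} below, $|u|^2<B_1$. Likewise $|v|^2>B_2$ for $n=1$, and $|v|^2<B_2$ for $n=0$. The dark-dark solitons with $n=0$ have no counterpart in \cite{BF}.

\item Hypothesis (H3) fails for some data for every $N\geq2$. By (a) and (c), there is a function \eqref{eq:f} with $z_1=\cdots=z_N$ at $t=0$. Its poles are distinct for large $|t|$, as shown at the end of Appendix~\ref{app:solitons}. Starting it at a large negative time gives data that satisfy (H1) and lead to a collision.
\end{enumerate}

\subsection{Examples of solutions}

For $N=1$, the function \eqref{eq:f} is the traveling wave of \cite{BF}. Its pole is at $x_1+\eta_1t-\ii\delta(1-\theta(\omega_1)/\pi)$, so \eqref{eq:confinement} says that interacting poles never leave the range of heights of the free ones. For $N=2$, formula \eqref{eq:shifts} shows that the faster soliton is advanced, and the slower one is set back, by the distance
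\[
\frac\delta\pi\log\Big(1+\frac{4\pi^2}{\delta^2(\eta_1-\eta_2)^2}\Big).
\]
This distance does not depend on $B$.

\section{Periodic case}\label{sec:periodic}

We solve \eqref{eq:constraint} by prescribing $D$ and $B$ and factorizing the elliptic function $R$, in analogy with the Fej\'er--Riesz factorization. In general the factors have $\mu\neq1$, which is why this parameter appears in \eqref{eq:fields}. Zeros and poles are counted modulo the lattice $2\ell\Z+2\ii\delta\Z$.

\subsection{Results}

\begin{theorem}\label{thm:factor}
In the periodic case, let $N\geq1$. An admissible function with poles $D$ and background $B$ exists, for some $\mu$, if and only if $B\geq B_0(D)$. In that case the $2N$ zeros of $R\tau\tau\sh$ can be listed as $b_1,\ldots,b_N,b_1^*,\ldots,b_N^*$ with $\sum_j\re b_j=\sum_j\re z_j$. The admissible functions are exactly
\begin{equation}\label{eq:factor}
f(z)=c\,\ee^{\ii kz}\prod_j\frac{\vartheta(z-b_j)}{\vartheta(z-z_j)},\qquad k\in\gamma_0\sum_j\im(b_j-z_j)+\frac\pi\ell\Z,\qquad\mu=\ee^{-k\delta},
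\end{equation}
where $(b_j)$ is any such list and $|c|$ is fixed by imposing $|f|^2=R$ at one real point with $R\neq0$.

For every $N\geq2$ and every sufficiently large $B$, there are admissible functions with $\mu=1$ and distinct poles, that is, solutions of {\rm(H1)}.
\end{theorem}

\begin{theorem}\label{thm:global}
In the periodic case, let $f_0$ be admissible with $N\geq1$ distinct poles. There is a family $f(\cdot,t)$, $t\in\R$, of admissible functions with the same $N$, $B$ and $\mu$, such that $f(\cdot,0)=f_0$ and the following hold.
\begin{itemize}
\item[(a)] The fields \eqref{eq:fields} form a real-analytic solution of the periodic IMM system on $\R^2$, bounded together with all its derivatives.
\item[(b)] There is $\varepsilon>0$ such that $-\delta+\varepsilon\leq\im z_j(t)\leq-\varepsilon$ for all $j$ and all $t\in\R$.
\item[(c)] Outside a discrete set of times, the poles are distinct and satisfy \eqref{eq:CM}.
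\end{itemize}
Consequently, every solution given by \cite[Theorem~3.1]{BF} extends to a global solution with these properties.
\end{theorem}

\subsubsection{Remarks on Theorems~\ref{thm:factor} and~\ref{thm:global}}

\begin{enumerate}
\item No smallness is assumed. Since $|v|^2>B$ and $B$ can be arbitrarily large, so can the mass of the focusing component.

\item The two bounds in (b) have different origins. The upper bound follows from $|u|^2\geq0$. For the lower bound, we show that a pole can approach the line carrying $v$ with bounded energy only if the limiting density vanishes at the point of contact. The inequality $|v|^2>B$ excludes this. The blow-up solution \eqref{eq:blowup} has no such lower bound.
\end{enumerate}

\subsection{Examples of solutions}

The periodic ansatz \eqref{eq:ansatz} has no solutions with $N=1$, but \eqref{eq:factor} gives one for every $z_1\in\bS$ and every $B\geq B_0$. By \eqref{eq:CM}, $z_1$ is linear in $t$, and by Theorem~\ref{thm:global}(b) its imaginary part is constant. Hence $|u|^2$ and $|v|^2$, given by \eqref{eq:order}, are periodic traveling waves.

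\section{Discussion}\label{sec:discussion}

The pole solutions of the IMM system exist for all time, on the line and on the circle, and their initial data are now known for every $N$. We have not addressed the following questions.
\begin{enumerate}
\item The orbits in Theorem~\ref{thm:global} are relatively compact. Krichever's solution of the elliptic CM system \cite{Kri} suggests that they are quasi-periodic, but we have not proved this.
\item All solitons in Theorem~\ref{thm:solitons} have the same $n$. Our regularity argument does not cover mixtures of the two types.
\item We have not studied stability or general initial data. Proposition~\ref{prop:Lax} may be useful there, and \eqref{eq:blowup} shows that a global theory needs some restriction on the data.
\end{enumerate}

\appendix

\section{Special functions}\label{app:functions}

In the real-line case, $\vartheta(z)=\sinh(\pi z/2\delta)$. In the periodic case, let $\sigma$ and $\zeta$ be the Weierstrass functions with half-periods $\ell$ and $\ii\delta$ \cite[Chapter~23]{DLMF}, and put
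\[
\zeta_1(z)=\zeta(z)-\frac{\zeta(\ell)}\ell z,\qquad\alpha(z)=\zeta(z)-\frac{\zeta(\ii\delta)}{\ii\delta}z,\qquad\vartheta(z)=\sigma(z)\exp\Big(-\frac{\zeta(\ii\delta)}{2\ii\delta}z^2\Big).
\]
These functions are odd and $\sharp$-invariant. The function $\zeta_1$ is $2\ell$-periodic, and $\vartheta$ has simple zeros exactly on the lattice. Legendre's relation gives
\begin{equation}\label{eq:periods}
\begin{aligned}
\vartheta(z+2\ii\delta)&=-\vartheta(z),&\qquad\vartheta(z+2\ell)&=-\ee^{\pi(z+\ell)/\delta}\vartheta(z),\\
\alpha(z+2\ii\delta)&=\alpha(z),&\alpha(z+2\ell)&=\alpha(z)+\pi/\delta.
\end{aligned}
\end{equation}
Thus $A'$ and $R$ are elliptic and do not depend on the representatives of the $z_j$ modulo $2\ell$.

In both cases $\alpha$ is real on the lines $\im z\in\delta\Z$, away from its poles, and
\begin{equation}\label{eq:sign}
\im\alpha(z)<0\quad(0<\im z<\delta),\qquad\im\alpha(z)>0\quad(\delta<\im z<2\delta).
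\end{equation}
This is elementary in the real-line case. In the periodic case, $\im\alpha$ is harmonic and $2\ell$-periodic in $0<\im z<\delta$, vanishes on the boundary away from the poles, and equals $\im(1/z)+o(1)$ near $0$. The maximum principle gives the first inequality. The second follows from $\alpha(2\ii\delta-z)=-\alpha(z)$.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:solitons}}\label{app:solitons}

The matrix $C$ is positive definite, since it is the Gram matrix of the functions $\sqrt{\kappa_j}\,\ee^{\ii\omega_js}$ in $L^2(0,\infty)$. Cauchy's determinant formula gives
\begin{equation}\label{eq:expansion}
\Delta[d]=\sum_{J\subset\{1,\ldots,N\}}\ \prod_{j\in J}d(\omega_j)E_j\prod_{\substack{j,l\in J\\j<l}}\left|\frac{\omega_j-\omega_l}{\omega_j-\omega_l^*}\right|^2.
\end{equation}
Let $\Theta(z,t)$ be $\Delta[d_1]$ with $x$ replaced by $z\in\C$. For $0\leq r\leq1$, put
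\[
\phi_j=(1-r)\theta_1(\omega_j)+r\theta_2(\omega_j)\in(0,\pi).
\]
By \eqref{eq:dispersion}, $d_1(\omega_j)\ee^{\ii\kappa_jr\delta}=\ee^{\ii(n\pi r-\phi_j)}$. In particular, $\Theta(x+\ii\delta,t)=\Delta[d_2]$. With $s_j=E_j/(1+E_j)$, we have
\begin{equation}\label{eq:cube}
\frac{\Theta(x+\ii r\delta,t)}{\prod_j(1+E_j)}=\det\Big(\diag(1-s_j)+\diag\big(s_j\ee^{\ii(n\pi r-\phi_j)}\big)C\Big).
\end{equation}

\begin{lemma}\label{lem:nonzero}
The right-hand side of \eqref{eq:cube} is nonzero for all $r\in[0,1]$ and $s\in[0,1]^N$.
\end{lemma}

\begin{proof}
Let $y$ be in the kernel of the matrix. Then $y_j=0$ whenever $s_j=0$, and the remaining rows give
\[
\ee^{\ii n\pi r}y^\dagger Cy+\sum_{j:\,s_j>0}\frac{1-s_j}{s_j}\ee^{\ii\phi_j}|y_j|^2=0.
\]
Every term has nonnegative imaginary part, and $\sin\phi_j>0$. So each term of the sum vanishes. Then $y^\dagger Cy=0$, and $y=0$.
\end{proof}

\begin{lemma}\label{lem:Darboux}
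For $\nu=1,2$, the function $q_\nu$ in \eqref{eq:Nsoliton} satisfies
\[
\ii\partial_tq_\nu=\partial_x^2q_\nu+2(\log\Delta[d_\nu])_{xx}\,q_\nu,\qquad|q_\nu|^2=B_\nu+2\im(\log\Delta[d_\nu])_x.
\]
\end{lemma}

\begin{proof}
We drop the index $\nu$. Let $\Omega=\diag(\omega_j-k)$ and $\Lambda=\diag(1/d(\omega_j))$. Define a column vector $\xi$, a Hermitian matrix $K$ and a row vector $b$ by
\[
\xi_j=\sqrt{\kappa_j}\,\ee^{-\ii\omega_jx+\ii\omega_j^2t-\kappa_jx_j/2},\qquad K_{jl}=\frac{\ii\xi_j\xi_l^*}{\omega_j-\omega_l^*},\qquad b=-\ii\psi\,\xi^\dagger(\Omega^\dagger)^{-1}.
\]
Then $|\xi_j|^2=\kappa_jE_j$, and one checks entrywise that
\begin{gather}
\Omega K-K\Omega^\dagger=\ii\xi\xi^\dagger,\label{eq:rankone}\\
K_x=\xi\xi^\dagger,\quad\ii K_t=\xi_x\xi^\dagger-\xi\xi_x^\dagger,\qquad b_x=\psi\xi^\dagger,\quad\ii b_t=\psi_x\xi^\dagger-\psi\xi_x^\dagger.\label{eq:derivatives}
\end{gather}
The matrix $M=\Lambda+K$ has determinant $\det\Lambda\cdot\Delta[d]$, which is nonzero by Lemma~\ref{lem:nonzero}. Put $\varphi=M^{-1}\xi$, so that $(\log\Delta[d])_x=\xi^\dagger\varphi$. By \eqref{eq:rankone},
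\[
\psi-b\varphi=\psi\frac{\det\big(M+\ii\xi\xi^\dagger(\Omega^\dagger)^{-1}\big)}{\det M}=\psi\frac{\det\big(\Lambda+\Omega K(\Omega^\dagger)^{-1}\big)}{\det M}=q.
\]

Let $\mathcal H=\ii\partial_t-\partial_x^2$ and $W=2(\xi^\dagger\varphi)_x$, and note that $\mathcal H\xi=0$ and $\mathcal H\psi=0$. Applying $\mathcal H$ to $M\varphi=\xi$ and using \eqref{eq:derivatives} gives $M\mathcal H\varphi=W\xi$, that is, $\mathcal H\varphi=W\varphi$. In the same way, $\mathcal H(b\varphi)=b\,\mathcal H\varphi-W\psi=-Wq$. Hence $\mathcal Hq=Wq$, which is the first claim.

For the second claim, expand $|1+\ii\xi^\dagger(\Omega^\dagger)^{-1}\varphi|^2$. Use $\xi=M\varphi$ in the linear terms and \eqref{eq:rankone} in the quadratic term. The contributions of $K$ cancel, leaving
\[
|q|^2=B+2B\,\varphi^\dagger\im(\Omega^{-1}\Lambda)\varphi.
\]
By \eqref{eq:theta}, the diagonal matrix $\Lambda(I+B\Omega^{-1})$ is real. Therefore
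\begin{equation}\label{eq:modulus}
|q|^2=B-2\varphi^\dagger(\im\Lambda)\varphi=B+2\im(\varphi^\dagger M^\dagger\varphi)=B+2\im(\xi^\dagger\varphi).\qedhere
\end{equation}
\end{proof}

By Lemma~\ref{lem:nonzero}, $F=(\log\Theta)''$ is holomorphic near $0\leq\im z\leq\delta$. It decays exponentially in this strip, since a single term of \eqref{eq:expansion} dominates at each end. Lemma~\ref{lem:Darboux} gives \eqref{eq:densities} and \eqref{eq:linear}, so \eqref{eq:Nsoliton} solves \eqref{eq:IMM} by Lemma~\ref{lem:reduction}.

Lemma~\ref{lem:nonzero} also shows that $q_\nu/\psi_\nu$ is a smooth function of $s$ on the closed cube $[0,1]^N$. Since $\partial_xs_j=\kappa_js_j(1-s_j)$ and $\partial_ts_j=-\eta_j\partial_xs_j$, all derivatives of $q_\nu$ are bounded.

Suppose that the $\eta_j$ are distinct and $\pm t$ is large. Given $x$, choose $j$ to minimize $|x-\eta_jt|$, and let $J_j=\{l:\pm\eta_l<\pm\eta_j\}$. Up to errors $O(\ee^{-c|t|})$ that are uniform in $x$, we have $s_l=1$ for $l\in J_j$ and $s_l=0$ for $l\notin J_j\cup\{j\}$. On this edge of the cube, only the terms $J=J_j$ and $J=J_j\cup\{j\}$ of \eqref{eq:expansion} contribute. There, $q_\nu/\psi_\nu$ equals $\prod_{l\in J_j}\beta_\nu(\omega_l)$ times the $j$th factor in \eqref{eq:asymptotics}. The remaining factors in \eqref{eq:asymptotics} equal $\beta_\nu(\omega_l)$ for $l\in J_j$ and $1$ otherwise, with errors of the same size. This proves \eqref{eq:asymptotics}. \qed

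The same two terms show that $\Theta/\prod_{l\in J_j}E_l$, evaluated at $z+\eta_jt$, converges locally uniformly in $z$ to a nonzero multiple of $1+d_1(\omega_j)\ee^{\kappa_j(z-x_j^\pm)}$. By Hurwitz's theorem, one pole of \eqref{eq:f} travels with each soliton, so the $N$ poles are distinct for large $|t|$.

\subsection{Proof of Theorem~\ref{thm:complete}}

By scaling we may take $\delta=\pi$. Put $w=\ee^z$, $w_j=\ee^{z_j}$ and $Q(w)=\prod_j(w-w_j)$. The strip $\bS$ is mapped onto the lower half-plane, and $A=wQ'/Q-N/2$. The elements of $V_1(D)$ are the functions $f(z)=U(w)$ for which $QU$ is a polynomial of degree at most $N$. The constraint \eqref{eq:constraint} becomes
\begin{equation}\label{eq:rational}
UU\sh=B-\ii w\Big(\frac{Q'}Q-\frac{(Q\sh)'}{Q\sh}\Big).
\end{equation}

\paragraph{Part (a).} Necessity is \eqref{eq:B0}. If $B\geq B_0$, then $QQ\sh R$ is a polynomial in $w$ of degree $2N$, and it is nonnegative on $\R$ by \eqref{eq:order}. It therefore equals $pp\sh$ for a polynomial $p$ of degree $N$, and $U=p/Q$ satisfies \eqref{eq:rational}.

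\paragraph{Part (b).} Up to a constant factor, $\Delta[d]=\det(\Lambda+wK_0)$, where $\Lambda=\diag(\ee^{\ii\theta(\omega_j)})$ and $K_0=K_0(t)$ is positive definite. Each of the $N$ roots of this polynomial satisfies $-w=y^\dagger\Lambda y/y^\dagger K_0y$ for some $y\neq0$. Hence $\arg(-w)$ lies between the smallest and the largest $\theta(\omega_j)$. This is \eqref{eq:confinement}, and it places the corresponding points $z_k$ in $\bS$. Since $(\log\Delta[d])_x=A+N/2$, Lemma~\ref{lem:Darboux} gives \eqref{eq:constraint} on the real line, and hence everywhere.

\paragraph{Part (c).} We follow the strategy of \cite{GL}. Let $U$ be admissible; by \eqref{eq:rational}, $|U(0)|^2=B>0$. Consider the $N$-dimensional space
\[
\cK=\{p/Q:\ p\text{ a polynomial},\ \deg p<N\}\subset L^2(\R,\mathrm{d}w/2\pi).
\]
The projection $\Pi$ sends a rational function in $L^2$ to the sum of its principal parts in the lower half-plane.

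\emph{Step 1: the operator $L$ in \eqref{eq:Lax} preserves $\cK$.} Let $g=p/Q\in\cK$. Then $Lg$ is rational, vanishes at infinity, and has poles only at the $w_j$. Write $\Pi(U\sh g)=U\sh g-g_-$, where $g_-$ is holomorphic in the lower half-plane. By \eqref{eq:rational},
\[
Q\,Lg=-\ii wp'-\tfrac\ii2p+\big(B+\ii w(Q\sh)'/Q\sh\big)p-QUg_-.
\]
The right-hand side is holomorphic in the lower half-plane, so $Lg\in\cK$. From now on $L$ denotes the Hermitian restriction to $\cK$, and $\Omega\coloneqq-L+\ii/2$.

\emph{Step 2: the backward shift.} Define an operator $Y$ on $\cK$ and vectors $e,r\in\cK$ by
\[
Yg=\frac{g-g(0)}w,\qquad e^\dagger g=g(0),\qquad r=\frac{U/U(0)-1}w.
\]
The operator $Y$ is injective, because $\cK$ contains no nonzero constant. It is triangular in the partial fraction basis, with $\tr Y=\sum_j1/w_j$. Taylor expansion at $0$ gives $g(w)=e^\dagger(I-wY)^{-1}g$. Since $\mathrm{p.v.}\int g\dd w/w=\ii\pi g(0)$ for $g\in\cK$, we also have
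\begin{equation}\label{eq:ImY}
Y-Y^\dagger=\ii ee^\dagger.
\end{equation}

Put $m=\Pi(U\sh g)(0)$. Comparing principal parts gives $\Pi(U\sh Yg)=(\Pi(U\sh g)-m)/w$, and therefore
\[
w\,LYg=(L+\ii)g-\tfrac\ii2g(0)-mU.
\]
At $w=0$ this reads $mU(0)=e^\dagger(L+\ii/2)g$. Subtracting the value at $w=0$ and dividing by $w$, we obtain $LY=Y(L+\ii)-re^\dagger(L+\ii/2)$. Equivalently,
\begin{equation}\label{eq:intertwine}
\Omega Y=(Y-re^\dagger)\Omega^\dagger.
\end{equation}
Rank-one relations of this kind are known to produce soliton determinants \cite{KG}.

\emph{Step 3: determination of $r$.} Add \eqref{eq:intertwine} to its adjoint and use \eqref{eq:ImY}. The result is
\[
(r-\ii e)(\Omega e)^\dagger+(\Omega e)(r-\ii e)^\dagger=0.
\]
Since $\Omega e\neq0$, it follows that $r=\ii e+\ii s\,\Omega e$ for some real $s$. Then $\re r(0)=\re e^\dagger r=-s\|e\|^2/2$. So the coefficient of $w$ in the Taylor series of the left-hand side of \eqref{eq:rational} is $-Bs\|e\|^2$. On the right-hand side it is $-2\im\tr Y$, which equals $-\|e\|^2$ by \eqref{eq:ImY}. Hence $s=1/B$ and $r=\ii B^{-1}(\Omega+B)e$.

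\emph{Step 4: the determinants.} Choose an orthonormal basis in which $\Omega=\diag(\omega_j)$, where $\omega_j=(\eta_j+\ii)/2$ and $\eta_1\leq\cdots\leq\eta_N$. Then \eqref{eq:intertwine} gives
\[
Y_{jk}=-B^{-1}(\omega_j+B)\,e_j\,C_{jk}\,e_k^*\,\omega_k^*.
\]
Since $Y$ is invertible, all $e_j$ are nonzero and the $\eta_j$ are distinct. The number $(\omega_j+B)\omega_j^*$ has argument $-\theta(\omega_j)$, so we can define $x_j\in\R$ by
\[
B^{-1}(\omega_j+B)\omega_j^*|e_j|^2=d(\omega_j)\ee^{-x_j}.
\]
Using \eqref{eq:intertwine} once more, we find
\[
\frac{U(w)}{U(0)}=1+w\,e^\dagger(I-wY)^{-1}r=\frac{\det\big(I-w\,\Omega Y(\Omega^\dagger)^{-1}\big)}{\det(I-wY)}=\frac{\Delta[\beta d]}{\Delta[d]}\bigg|_{t=0}.
\]
This is \eqref{eq:f} at $t=0$, with $\chi=\arg U(0)$.

If two sets of parameters give the same function at $t=0$, they give the same solution, by the uniqueness property in Section~\ref{subsec:basic}. The limit $x\to-\infty$ determines $B$ and $\chi$. The asymptotics \eqref{eq:asymptotics} determine the $\eta_j$ and $x_j^+$, and hence the $x_j$. This proves (c). The last assertion of the theorem follows from (c) and the same uniqueness property. \qed

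\subsection{Proof of Theorem~\ref{thm:factor}}

Necessity of $B\geq B_0$ is \eqref{eq:B0}, so assume that it holds. The entire function $R\tau\tau\sh$ is $\sharp$-invariant and has $2N$ zeros. The fixed points of conjugation modulo the lattice form the lines $\im z=0$ and $\im z=\delta$. By \eqref{eq:order}, $R\geq0$ on the first line and $R>0$ on the second. Thus real zeros have even order and the second line contains no zeros. The zeros can therefore be listed as $b_j,b_j^*$.

For any such list, put $G=\tau^{-1}\prod_j\vartheta(z-b_j)$ and $s=\sum_j(z_j-b_j)$. By \eqref{eq:periods},
\[
G(z+2\ii\delta)=G(z),\qquad G(z+2\ell)=\ee^{\pi s/\delta}G(z).
\]
The function $GG\sh/R$ has no zeros or poles, is $2\ii\delta$-periodic, and has an elliptic logarithmic derivative. Hence it equals $C_0\ee^{\pi mz/\delta}$ with $m\in\Z$. On both lines $GG\sh=|G|^2$ and $R\geq0$, so $C_0>0$ and $m$ is even. Shifting $z$ by $2\ell$ gives $\re s=m\ell$. Since $m\ell$ is a period, we may replace $b_1$ by $b_1+m\ell$. Then $\re s=0$ and $GG\sh=C_0R$.

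For real $k$ and $|c|^2=1/C_0$, the function $c\,\ee^{\ii kz}G$ now satisfies \eqref{eq:constraint}. It is $2\ell$-periodic exactly when $k$ is as in \eqref{eq:factor}, and its multiplier is $\mu^2=\ee^{-2k\delta}$.

Conversely, let $f$ be admissible. Since $f'/f$ is elliptic, $f\tau$ has $N$ zeros $b_j$, and by \eqref{eq:constraint} the zeros of $R\tau\tau\sh$ are $b_j,b_j^*$. Normalize this list as above. Then $f/G$ has no zeros or poles, has an elliptic logarithmic derivative, and has constant modulus on $\R$. So $f/G=c\,\ee^{\ii kz}$ with $k$ real.

It remains to achieve $\mu=1$ for $N\geq2$. Fix distinct real parts $\re z_j\in(-\ell,\ell)$. Put $\im z_j=-\delta/2$ for $j\geq2$, and $\im z_1=-y$ with $y\in[\delta/4,3\delta/4]$. Choose $\epsilon<\delta/(2N)$ so small that, for all $y$, the closed discs of radius $\epsilon$ about the $2N$ points $z_j,z_j^*$ are disjoint modulo the lattice. For large $B$ we have $|R-B|<B$ on their boundaries, uniformly in $y$. Each disc contains one simple pole of $R$. By the argument principle it also contains exactly one zero, which depends continuously on $y$.

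Take $b_j$ to be the zero near $z_j^*$ for $j=1,2$, and the zero near $z_j$ for $j\geq3$. Then $\sum_j\im(b_j-z_j)$ is continuous in $y$ and differs from $2y+\delta$ by less than $\delta/2$. It therefore equals $2\delta$ for some $y$. Since $2\delta\gamma_0=\pi/\ell$, the value $k=0$ is then allowed in \eqref{eq:factor}. \qed

\subsection{Proof of Theorem~\ref{thm:global}}

We construct a family of admissible functions that satisfies
\begin{equation}\label{eq:Schr}
\ii f_t=f''+Wf,\qquad W\coloneqq2(A'-N\gamma_0).
\end{equation}
By \eqref{eq:periods}, $F=A'-N\gamma_0$ has mean zero. So Lemma~\ref{lem:reduction} and \eqref{eq:order} show that the fields \eqref{eq:fields} of such a family solve the IMM system. We first solve \eqref{eq:Schr} locally, then continue the solution through collisions, and finally show that it stays in a compact set.

\subsubsection{The phase space}

Fix $\mu$, and let $\cM$ be the set of pairs $(D,f)$ with $f\in V_\mu(D)$; we do not impose \eqref{eq:constraint}. The power sums
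\[
p_m=\sum_j\ee^{\ii\pi mz_j/\ell}\qquad(m=1,\ldots,N)
\]
identify the set of all $D$ with an open subset of $\C^N$.

Near a given $D$, choose representatives for which congruent points of that $D$ are equal. Then $\tau$ and $z_{\rm c}\coloneqq N^{-1}\sum_jz_j$ depend holomorphically on $p$. By \eqref{eq:periods}, the map $f\mapsto(f\tau)(\cdot+z_{\rm c})$ identifies $V_\mu(D)$ with the space of entire functions $G$ such that
\[
G(z+2\ii\delta)=(-1)^N\mu^2G(z),\qquad G(z+2\ell)=(-1)^N\ee^{N\pi(z+\ell)/\delta}G(z).
\]
This space of theta functions of order $N$ has dimension $N$ and does not depend on $D$. Thus $\cM$ is a holomorphic vector bundle of rank $N$, and a complex manifold of dimension $2N$.

\subsubsection{The local solution}

Consider the open subset of $\cM$ on which the $z_j$ are distinct and $f$ has a nonzero residue at each of them. It contains the initial datum, by \eqref{eq:constraint}. At a point of this subset, differentiating $f$ along tangent vectors defines a linear map from the tangent space to $V_\mu(2D)$, where $2D$ lists each pole twice. The map is injective, since the double-pole coefficients determine the variations of the $z_j$. Both spaces have dimension $2N$, so it is bijective.

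The triple poles of $f''+Wf$ cancel, so this function lies in $V_\mu(2D)$. Hence \eqref{eq:Schr} is a holomorphic ordinary differential equation on the open subset, and it has a solution for small $|t|$.

As in \cite{Kri}, the poles of this solution obey \eqref{eq:CM}. With $s=z-z_j$, write
\[
f=g_{-1}s^{-1}+g_0+g_1s+\cdots,\qquad W=-2s^{-2}+W_0+W_1s+\cdots.
\]
The coefficients of $s^{-2}$, $s^{-1}$ and $s^0$ in \eqref{eq:Schr} give
\[
\ii g_{-1}\dot z_j=-2g_0,\qquad\ii\dot g_{-1}=W_0g_{-1}-2g_1,\qquad\ii\dot g_0=\ii g_1\dot z_j+W_0g_0+W_1g_{-1}.
\]
Differentiating the first relation and using all three yields $\ddot z_j=2W_1=4\sum_{k\neq j}\alpha''(z_j-z_k)$.

\begin{lemma}\label{lem:persist}
The local solution is admissible with constant background $B$, and
\begin{equation}\label{eq:continuity}
R_t=J',\qquad J\coloneqq-\ii\big(f'f\sh-f(f\sh)'\big)+(ff\sh)^2.
\end{equation}
\end{lemma}

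\begin{proof}
The function $ff\sh$ is elliptic and $\sharp$-invariant, with at most simple poles. We can therefore write
\[
ff\sh=b(t)-\ii(A-A\sh)+Z,\qquad Z=\sum_k\big(\epsilon_k\alpha(z-z_k)+\epsilon_k^*\alpha(z-z_k^*)\big),
\]
with $\epsilon_k(0)=0$ and $b(0)=B$. Equation \eqref{eq:Schr} and its $\sharp$-conjugate give
\begin{equation}\label{eq:product}
\ii(ff\sh)_t=\big(f'f\sh-f(f\sh)'\big)'+2(A-A\sh)'ff\sh.
\end{equation}
Take residues at $z_j$. Derivatives have no residue, so
\[
\ii\dot\epsilon_j=2\Res_{z=z_j}(A-A\sh)'Z.
\]
This is a homogeneous real-linear system for the $\epsilon_k$ with continuous coefficients, so $Z=0$ for all small $t$. Then $(A-A\sh)'=\ii(ff\sh)'$, and \eqref{eq:product} becomes $(ff\sh)_t=J'$.

Integrate this identity over a vertical segment of length $2\delta$ that avoids the poles. The functions $J'$, $A_t$ and $A\sh_t$ are derivatives of $2\ii\delta$-periodic functions, so $\dot b=0$.
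\end{proof}

\subsubsection{Continuation through collisions}

The map
\[
\iota:\cM\to\C^N\oplus L^2(-\ell,\ell),\qquad\iota(D,f)=(p,f|_\R),
\]
is a holomorphic immersion, because $p$ is a coordinate on the base and $f\mapsto f|_\R$ is linear and injective on each fibre. Let $\Gamma$ be the positively oriented boundary of the annulus $\bS/2\ell\Z$. By the residue theorem, $2\pi p_m=\oint_\Gamma R\,\ee^{\ii\pi mz/\ell}\dd z$. By \eqref{eq:Schr} and \eqref{eq:continuity}, the local solution therefore satisfies $\frac{\mathrm d}{\mathrm dt}\iota=\mathcal Y$, where
\[
\mathcal Y(D,f)\coloneqq\bigg(\Big(\frac1{2\pi}\oint_\Gamma J'\,\ee^{\ii\pi mz/\ell}\dd z\Big)_{m=1}^N,\ -\ii(f''+Wf)\big|_\R\bigg).
\]
This expression evaluates $f$, $f\sh$ and $W$ only near the lines $\im z\in\delta\Z$, which carry no poles. So $\mathcal Y$ is real-analytic on all of $\cM$, including the points where poles coincide.

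Define a real-analytic vector field $\mathcal X$ on $\cM$ by requiring $\mathrm d\iota(\mathcal X)$ to be the orthogonal projection of $\mathcal Y$ onto the range of $\mathrm d\iota$. The local solution is an integral curve of $\mathcal X$. Extend it to the maximal integral curve, defined on an open interval $\mathcal I$.

This curve is real-analytic in $t$. By the identity theorem, \eqref{eq:constraint}, \eqref{eq:Schr} and \eqref{eq:continuity} hold for all $t\in\mathcal I$, first for real $z$ and then for all $z$. The discriminant of the points $\ee^{\ii\pi z_j/\ell}$ is analytic in $t$ and nonzero at $t=0$, so collision times are isolated in $\mathcal I$. At all other times the residues of $f$ are nonzero by \eqref{eq:constraint}, and \eqref{eq:CM} holds.

\subsubsection{The energy}

For an elliptic function $X$ without poles on the lines $\im z\in\delta\Z$, put
\[
\langle X\rangle\coloneqq\int_{-\ell}^\ell\big(X(x)-X(x+\ii\delta)\big)\dd x.
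\]
This vanishes if $X$ is the derivative of an elliptic function. By Cauchy's theorem, it also vanishes if $X$ is holomorphic in $0\leq\im z\leq\delta$ or in $-\delta\leq\im z\leq0$. Define
\begin{equation}\label{eq:energy}
S=A+A\sh,\qquad h=f'+\tfrac\ii2Rf,\qquad\cE=hh\sh+\tfrac1{12}R^3-\tfrac12S'R.
\end{equation}

\begin{lemma}\label{lem:energy}
The quantities $\int_{-\ell}^\ell|u|^2\dd x$, $\int_{-\ell}^\ell|v|^2\dd x$ and $\langle\cE\rangle$ are constant on $\mathcal I$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:continuity}. The same equation shows that $\nabla_z=\partial_z+\frac\ii2R$ and $\nabla_t=\partial_t+\frac\ii2J$ commute. We have $W=S'+\ii R'-2N\gamma_0$ and $2f\sh f'=R'+\ii(J-R^2)$. With these identities, \eqref{eq:Schr} becomes
\[
\ii\nabla_tf=\nabla_z^2f+\cV f,\qquad\cV=S'-\tfrac14R^2-2N\gamma_0=\cV\sh.
\]
Applying $\nabla_z$ gives $\ii\nabla_th=\nabla_z^2h+\cV h+\cV'f$. Since $hf\sh-fh\sh=\ii J$, it follows that
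\[
(hh\sh)_t=-\ii\big(h\sh\nabla_zh-h(\nabla_zh)\sh\big)'-\cV'J.
\]
Hence $\langle hh\sh\rangle_t=\langle\cV R_t\rangle=\langle S'R_t\rangle-\frac1{12}\langle R^3\rangle_t$, and so
\[
\langle\cE\rangle_t=\tfrac12\langle S'R_t-S'_tR\rangle=\tfrac12\langle S'R_t+S_tR'\rangle=-\ii\langle A'A_t\rangle+\ii\big\langle(A'A_t)\sh\big\rangle.
\]
Here $A_t$ is elliptic, because the quasi-periods of $A$ do not depend on $t$. The function $A'A_t$ is holomorphic in $0\leq\im z\leq\delta$, and its $\sharp$-conjugate is holomorphic in $-\delta\leq\im z\leq0$. Both terms therefore vanish.
\end{proof}

\subsubsection{Confinement of the poles}

Below, ``bounded'' means bounded uniformly for $t\in\mathcal I$. We use representatives with $|\re z_j|\leq\ell$.

\emph{Step 1: the line $\im z=0$.} Let $y_j=-\im z_j$. By \eqref{eq:order} and \eqref{eq:sign},
\[
0\leq|u(\re z_j)|^2\leq B+2\im\alpha(\ii y_j).
\]
Since $\im\alpha(\ii y)\to-\infty$ as $y\downarrow0$, there is $\varepsilon_0>0$ such that $y_j\geq\varepsilon_0$ on $\mathcal I$. In particular, $R$ and $S'$ are bounded on $\R$.

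Let $Q(z)=\prod_j(\ee^{\ii\pi z/\ell}-\ee^{\ii\pi z_j/\ell})$. The function $Qf$ is $2\ell$-periodic and holomorphic in $|\im z|\leq\delta$. On the lines $\im z=\pm\delta$ we have $|f|=\mu^{\pm1}|v|$, so the $L^2$ norms of $Qf$ there are bounded by Lemma~\ref{lem:energy}. Its Fourier coefficients thus decay exponentially, uniformly in $t$, and $Qf$ and $(Qf)'$ are bounded on $\R$. Since $y_j\geq\varepsilon_0$, the function $1/Q$ is also bounded on $\R$. Hence $f$, $f'$ and $\cE$ are bounded on $\R$. By Lemma~\ref{lem:energy},
\begin{equation}\label{eq:upper}
\int_{-\ell}^\ell\cE(x+\ii\delta)\dd x\quad\text{is bounded.}
\end{equation}

\emph{Step 2: completing the square.} We use an analogue of the perfect-square form of the HNLS energy \cite{GL}. The function
\[
a(z)=A(z)-N\gamma_0(z-\ii\delta)+\tfrac\ii2B
\]
is $2\ell$-periodic and holomorphic in $0\leq\im z\leq\delta$. By \eqref{eq:order},
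\[
a(x+\ii\delta)=\tfrac12\big(s(x)+\ii\rho(x)\big),\qquad\rho=|v|^2>B,
\]
with $s$ real. On the line $\im z=\delta$ we have
\[
hh\sh=\big|v_x+\tfrac\ii2\rho v\big|^2\geq\frac{\rho_x^2}{4\rho},\qquad S'=s_x+2N\gamma_0,\qquad\frac{\rho^3}{12}=\frac{s^2\rho}4-\frac23\im a^3.
\]
The inequality holds because $\re\big(v^*(v_x+\frac\ii2\rho v)\big)=\rho_x/2$. Inserting these relations into \eqref{eq:energy} and integrating by parts, we obtain
\[
\int_{-\ell}^\ell\cE(x+\ii\delta)\dd x\geq\int_{-\ell}^\ell\frac{(\rho_x+s\rho)^2}{4\rho}\dd x-\frac23\im\int_{-\ell}^\ell a(x+\ii\delta)^3\dd x-N\gamma_0\int_{-\ell}^\ell\rho\dd x.
\]
The last integral is constant. In the middle integral, we move the contour to the line $\im z=\delta/2$. This line is at distance at least $\delta/2$ from every pole, so the integral is bounded. With \eqref{eq:upper}, we conclude that
\begin{equation}\label{eq:key}
\sup_{t\in\mathcal I}\int_{-\ell}^\ell\frac{(\rho_x+s\rho)^2}\rho\dd x<\infty.
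\end{equation}

\emph{Step 3: the line $\im z=-\delta$.} Suppose that $\min_j\im z_j\to-\delta$ along a sequence of times in $\mathcal I$. Passing to a subsequence, we may assume that each $z_j$ converges to a limit $z_j^\infty$. For some real $x_0$, a number $m\geq1$ of these limits equal $x_0-\ii\delta$ modulo $2\ell$.

Away from finitely many points, $\rho$, $\rho_x$ and $s$ converge pointwise to the functions $\rho_\infty$, $\rho_\infty'$ and $s_\infty$ built from the limits $z_j^\infty$. A limit with $\im z_j^\infty=-\delta$ contributes the real function $\alpha(x-\re z_j^\infty)$ to $A(x+\ii\delta)$. It therefore contributes to $s_\infty$ but not to $\rho_\infty$. Thus
\[
\rho_\infty(x)=B+2\sum_{j:\ \im z_j^\infty>-\delta}\im\alpha(x+\ii\delta-z_j^\infty),\qquad s_\infty(x)=\frac{2m}{x-x_0}+O(1)\quad(x\to x_0).
\]
The function $\rho_\infty$ is smooth, and $\rho_\infty\geq B>0$ by \eqref{eq:sign}. The limit of the integrand in \eqref{eq:key} is therefore asymptotic to $4m^2\rho_\infty(x_0)/(x-x_0)^2$ near $x_0$, which is not integrable. By Fatou's lemma, this contradicts \eqref{eq:key}.

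Steps 1 and 3 prove the bounds in (b) on $\mathcal I$, so $D(t)$ stays in a compact set. The conserved quantity $\|u\|_{L^2}$ is a continuous norm on the fibres of $\cM$. Hence the integral curve stays in a compact subset of $\cM$, and $\mathcal I=\R$. Every derivative of $u$ and $v$ is a continuous function on $\cM\times(\R/2\ell\Z)$ evaluated along this curve, and so it is bounded. This proves (a)--(c). The last assertion of the theorem follows from the uniqueness property in Section~\ref{subsec:basic}. \qed

\section{Details on the Lax pair}\label{app:Lax}

In this appendix a prime denotes $w\partial_w$, which acts as $\partial_x$ on both half-lines. Let $g=(|U|^2)'$. The decay assumption gives $g\in H^1(\R)$, so $g_+=\Pi g$ and $g_-=g-g_+=g_+^*$ are bounded.

We have $2\ii\Pi=\ii+H$, where $(Hg)(w)=\pi^{-1}\,\mathrm{p.v.}\int g(y)(y-w)^{-1}\dd y$. Substitute $w=\pm\ee^x$ and $y=\pm\ee^{\tilde x}$, and use
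\[
\frac{2\ee^{\tilde x}}{\ee^{\tilde x}-\ee^x}=1+\coth\frac{\tilde x-x}2,\qquad\frac{2\ee^{\tilde x}}{\ee^{\tilde x}+\ee^x}=1+\tanh\frac{\tilde x-x}2.
\]
Then \eqref{eq:IMM} becomes the single equation
\[
U_t=-\ii U''+2Ug_++\ii cU,\qquad c=\frac1{2\pi}\int_\R(|u|^2-|v|^2)_x\dd x\in\R.
\]
The terms with $c$ cancel in $L_t$, so
\[
L_t=-\ii U''\Pi U^*+\ii U\Pi(U^*)''+2U(g_+\Pi+\Pi g_-)U^*.
\]

The operator $\cD$ generates the unitary dilations, so it is skew-adjoint and commutes with $\Pi$. This gives the symmetry statements. Using $[\cD,U]=U'$, we compute
\begin{align*}
[-\ii\cD^2,U\Pi U^*]&=-\ii\big(U''\Pi U^*+2U'\Pi\cD U^*+2U\Pi\cD(U^*)'-U\Pi(U^*)''\big),\\
[2U\Pi\cD U^*,-\ii\cD]&=2\ii\big(U'\Pi\cD U^*+U\Pi\cD(U^*)'\big),\\
[2U\Pi\cD U^*,U\Pi U^*]&=2U\Pi g\Pi U^*.
\end{align*}
Multiplication by $g_+$ preserves the Hardy space, so $\Pi g\Pi=g_+\Pi+\Pi g_-$. The three commutators therefore add up to $L_t$. \qed

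\end{document}
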